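\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Act}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Straight-Line Bordisms in Floer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Historical Overview}

Periodic orbits of a Hamiltonian system on $\C^n$ are critical points of the action functional $\Act$, which has infinitely many positive and negative directions. In 1978 Rabinowitz \cite{Rab} found such critical points by applying a minimax argument to trigonometric polynomials and letting their degree grow. Benci and Rabinowitz \cite{BR} then carried out the linking argument directly in Hilbert space. Hofer and Zehnder \cite{HZ87,HZ} used it to simplify Viterbo's proof of the Weinstein conjecture in $\C^n$ and to construct their capacity. Floer \cite{Floer} worked instead with the $L^2$ gradient equation. This equation is elliptic, so it gives a relation between loops rather than a flow.

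Atiyah \cite{Ati} suggested viewing Floer's theory as a theory of semi-infinite cycles. Lipyanskiy \cite{Lip08,Lip09,Lip}, starting from unpublished ideas of Mrowka and Ozsv\'ath, gave axioms for these cycles, and Suwara \cite{Suw} developed them further for Seiberg--Witten theory. The paper \cite{Lip} has two principal results:

\medskip
\noindent 1. The solutions of Floer's equation on a finite cylinder induce the identity on the bordism groups of semi-infinite cycles \cite[Section 6]{Lip}.

\noindent 2. For a Hamiltonian that vanishes near the origin and is a steep enough quadratic at infinity, $\Act$ has a critical point whose action is at least a specified $\beta>0$ \cite[Section 7]{Lip}.
\medskip

The only proof of the first result that we know shrinks the length of the cylinder to zero. This limit is singular. It requires $L^4$ estimates uniform in the length, a change of coordinates adapted to the cycle, lemmas on products of pointwise convergent operators, and a new category of ``locally cubical'' manifolds to contain the resulting bordism. The second result goes back to Hofer and Zehnder. It is deduced in \cite{Lip} from the first, by means of perturbations and intersection theory.

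We give short, independent proofs of both results. For the first, we keep the length fixed and move the boundary values along straight lines. The bordism is then an ordinary smooth manifold with boundary, and none of the devices just listed is needed. For the second, we need only Brouwer's fixed point theorem and the Arzel\`a--Ascoli theorem.

\subsection{An Outline of the Contents}

Section \ref{Loop} recalls the definitions. No lemma of \cite{Lip} is used in this paper.

Section \ref{Triv} treats the trivial cobordism. As in \cite{Lip}, we parametrize the solutions $u$ on a short cylinder by a loop $b$, their Atiyah--Patodi--Singer boundary value \cite{APS}. The new step is to join the pair $(u(0),u(T))$ to the diagonal point $(b,b)$ by a segment. The linear case shows why this helps. There the two ends of the cylinder are related by the compact operator $e^{-T|A|}$, where $A=-J\partial_\theta$. The path $e^{-t|A|}$ is discontinuous in norm at $t=0$, whereas the segment $(1-s)I+se^{-T|A|}$ is smooth. A concavity argument shows that, all along the segment, the outgoing loop has at least the action of the incoming one. The compactness axioms follow from this.

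Section \ref{Crit} produces the critical point. The proof in \cite[Chapter 3]{HZ} uses a gradient flow on $L^2_{1/2}$, a structure formula for that flow, the Leray--Schauder degree, the Palais--Smale condition, a minimax lemma and a regularity lemma. The finite dimensional arguments of \cite{Rab} and \cite[Chapter 12]{MS} also go through a minimax theorem. We let a single integer control both the degree of the polynomials and the time for which we flow. One application of Brouwer's theorem then gives an approximate orbit, and one passage to the limit gives an orbit. The ingredients here are classical, and our contribution is the economy of the argument. The truncation comes from \cite{Rab}, and the linking sets and the map that detects their intersection come from \cite{BR,HZ}. Limits of approximate critical points of truncations are familiar from the $(PS)^*$ condition \cite{LW}, and resonance is handled in the spirit of \cite{BBF}.

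An appendix proves the standard unique continuation statement that we need.

\section{Cycles in the Loop Space of $\C^n$}
\label{Loop}

Give $S^1=\R/2\pi\mathbb{Z}$ the measure $d\theta/2\pi$. We write $\ip{\cdot}{\cdot}$ and $|\cdot|_2$ for the real inner product and the norm of $L^2(S^1,\C^n)$. Let $\B=L^2_{1/2}(S^1,\C^n)$, with
$$\|\gamma\|^2=|c_0|^2+\sum_j|j||c_j|^2\qquad\text{for }\gamma=\sum_jc_je^{ij\theta}.$$
The inclusion $\B\subset L^2$ is compact. The operator $A=-J\partial_\theta$ multiplies the $j$th mode by $j$. Let $\gamma^+=\Pi^+\gamma$ consist of the modes with $j>0$, and $\gamma^-=\Pi^-\gamma$ of those with $j\le0$.

Let $H:S^1\times\C^n\to\R$ be smooth, and assume that its derivatives of each order $\geq2$ in the $\C^n$ variable are bounded. This includes every Hamiltonian that is quadratic outside a compact set. We omit $\theta$ from the notation, and fix a bound $C>0$ for the operator norm of the Hessian. The action is
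\begin{equation}\label{action}
\Act(\gamma)=\tfrac12\ip{A\gamma}{\gamma}-\int H(\gamma)=\tfrac12\|\gamma^+\|^2-\tfrac12\|\gamma^-\|^2+R(\gamma).
\end{equation}
Here $R(\gamma)=\frac12|c_0|^2-\int H(\gamma)$ is continuous on $L^2$ and bounded on bounded subsets of $L^2$. Hence, if $\gamma_m\rightharpoonup\gamma$ weakly in $\B$,
\begin{equation}\label{jump}
2\big(\Act(\gamma_m)-\Act(\gamma)\big)=\|\gamma_m^+-\gamma^+\|^2-\|\gamma_m^--\gamma^-\|^2+o(1).
\end{equation}

\begin{definition}[\cite{Lip}]
Let $P$ be a separable Hilbert manifold, possibly with boundary. A smooth map $\sigma:P\to\B$ is a \textbf{chain} of index $k$ if it satisfies the following.

\smallskip
\noindent\textbf{Axiom 1.} $\Act\circ\sigma$ is bounded below. If $\sigma(p_m)\rightharpoonup\gamma\in\B$, then $\Act(\gamma)\le\liminf\Act(\sigma(p_m))$.

\noindent\textbf{Axiom 2.} If $\sigma(p_m)\rightharpoonup\gamma$ and $\Act(\sigma(p_m))\to\Act(\gamma)$, then $p_m$ has a convergent subsequence.

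\noindent\textbf{Axiom 3.} If $\Act(\sigma(p_m))$ is bounded, then $\sigma(p_m)$ is weakly precompact, that is, bounded in $\B$.

\noindent\textbf{Axiom 4.} At each point, $\Pi^+D\sigma$ is Fredholm of index $k$ and $\Pi^-D\sigma$ is compact.
\smallskip

\noindent A \textbf{cycle} is a chain without boundary.
\end{definition}

The group $\Omega F_k(\B,\Act)$ is the $\mathbb{Z}_2$-vector space generated by isomorphism classes of cycles of index $k$, with disjoint union as sum, modulo boundaries of chains.

\medskip
\noindent\textbf{Remark.} In the abstract form of Axiom 4 in \cite{Lip} the labels $\pm$ are the opposite ones. Ours are those required by its loop space example, where a sphere in $\Pi^+\B$ is a cycle. Also, \cite{Lip} allows locally cubical chains. Smooth chains are a special case, so Theorem \ref{identity} below holds for either version of the groups.

\section{The Trivial Cobordism}
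\label{Triv}

Let $Z=Z_T=[0,T]\times S^1$, and write $\|\cdot\|_Z$ for the norm of $L^2(Z)$. For each $t$, the restriction $u\mapsto u(t)$ is a bounded surjection $L^2_1(Z)\to\B$. Since $L^2_1(Z)\subset L^q(Z)$ for all finite $q$, the map $u\mapsto\nabla H(u)$ is smooth from $L^2_1(Z)$ to $L^2(Z)$.

Given a cycle $\sigma:P\to\B$, consider the pairs $(p,u)\in P\times L^2_1(Z)$ with
\begin{equation}\label{floer}
u_t-Au+\nabla H(u)=0,\qquad u(0)=\sigma(p).
\end{equation}
Let $\F_T(\sigma)$ be the map $(p,u)\mapsto u(T)$ on this set. It is the fibre product of $\sigma$ with the moduli space of the cylinder.

\begin{theorem}\label{identity}
Let $\sigma$ be a cycle of index $k$ and let $T>0$. Then the equations \eqref{floer} are cut out transversely, and $\F_T(\sigma)$ is a cycle of index $k$. There is a smooth chain $\Phi$ with
$$\partial\Phi=\sigma\sqcup\F_T(\sigma),\qquad \Act\circ\Phi\ge\inf\Act\circ\sigma.$$
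In particular, $\F_T$ induces the identity on $\Omega F_*(\B,\Act)$.
\end{theorem}

Until Section \ref{conclude} we fix $T$ with $CT<1$.

\subsection{The Boundary Value Problem}

If $B=A-\rho$ with $\rho\in\R$, integration by parts gives, for $u\in L^2_1(Z)$,
\begin{equation}\label{parts}
\|u_t-Bu\|_Z^2=\|u_t\|_Z^2+\|Bu\|_Z^2+\ip{Bu(0)}{u(0)}-\ip{Bu(T)}{u(T)}.
\end{equation}

\begin{lemma}\label{bvp}
The map
$$u\mapsto\big(u_t-Au+\nabla H(u),\ u(T)^++u(0)^-\big)$$
is a diffeomorphism $L^2_1(Z)\to L^2(Z)\oplus\B$. Let $u_b$ be the preimage of $(0,b)$, and put $\kappa(b)=u_b(0)^++u_b(T)^-$. Then there is a constant $C'$ with
\begin{equation}\label{smoothing}
\|\kappa(b)-\kappa(b')\|\le C'|b-b'|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Solving mode by mode, the linear problem $u_t-Au=f$, $u(T)^++u(0)^-=b$ has the unique solution $u=Kb+Gf$, where
\begin{align*}
(Kb)(t)&=e^{(t-T)A}b^++e^{tA}b^-,\\
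(Gf)(t)&=\int_0^te^{(t-r)A}f(r)^-\,dr-\int_t^Te^{(t-r)A}f(r)^+\,dr.
\end{align*}
All these exponentials have norm at most one on the modes where they act. So $\|Kb\|_Z\le\sqrt T\,|b|_2$ and $\|Gf\|_Z\le T\|f\|_Z$. Applying \eqref{parts} to finite Fourier sums gives $\|u_t\|_Z^2+\|Au\|_Z^2\le\|f\|_Z^2+\|b\|^2$. Thus $K:\B\to L^2_1(Z)$ and $G:L^2(Z)\to L^2_1(Z)$ are bounded.

A preimage of $(f,b)$ under the nonlinear map is a fixed point of
$$u\mapsto Kb+G(f-\nabla H(u)).$$
This is a contraction of $L^2(Z)$ with constant $CT$, and it takes values in $L^2_1(Z)$. So our map is bijective. The same argument shows that its derivative is bijective at every point, and therefore it is a diffeomorphism.

The contraction also gives $\|u_b-u_{b'}\|_Z\le\sqrt T\,(1-CT)^{-1}|b-b'|_2$. Now $\kappa(b)$ is the sum of $e^{-T|A|}b$ and the image of $\nabla H(u_b)$ under a bounded linear map $L^2(Z)\to\B$. Since $e^{-T|A|}:L^2\to\B$ is bounded, \eqref{smoothing} follows.
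\end{proof}

By \eqref{smoothing}, the derivative $D\kappa$ is a compact operator on $\B$, and $\kappa$ takes weakly convergent sequences to strongly convergent ones.

\subsection{The Segment to the Diagonal}

For $s\in[0,1]$ define smooth maps $x_s,y_s:\B\to\B$ by
\begin{equation}\label{segment}
\begin{aligned}
x_s(b)&=(1-s)b+s\,u_b(0)=b^-+(1-s)b^++s\kappa(b)^+,\\
y_s(b)&=(1-s)b+s\,u_b(T)=b^++(1-s)b^-+s\kappa(b)^-.
\end{aligned}
\end{equation}

\begin{lemma}\label{monotone}
$\Act(y_s(b))-\Act(x_s(b))\ge\frac1{2T}\,|y_s(b)-x_s(b)|_2^2$.
\end{lemma}

\begin{proof}
Put $u=u_b$ and $d=u(T)-u(0)$. Then $x_s(b)=b-sd^+$ and $y_s(b)=b+sd^-$, so $y_s(b)-x_s(b)=sd$. Let
$$\varphi(s)=\Act(b+sd^-)-\Act(b-sd^+).$$
We have $\varphi(0)=0$ and
$$\varphi(1)=\int_0^T\ip{Au-\nabla H(u)}{u_t}\,dt=\|u_t\|_Z^2\ge|d|_2^2/T.$$
Moreover,
$$\varphi''(s)\le\ip{Ad^-}{d^-}-\ip{Ad^+}{d^+}+C|d^-|_2^2+C|d^+|_2^2\le C|d|_2^2 .$$
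So $\varphi(s)-\frac C2s^2|d|_2^2$ is concave, which gives
$$\varphi(s)\ge s\varphi(1)-\tfrac C2s(1-s)|d|_2^2\ge\frac{s|d|_2^2}{2T}\ge\frac{|sd|_2^2}{2T}.\qedhere$$
\end{proof}

\begin{lemma}\label{dense}
For every $s\in[0,1]$, the derivative $Dx_s$ has dense image at every $b$.
\end{lemma}

\begin{proof}
Let $S$ be the Hessian of $H$ along $u_b$, and let $\D=\partial_t-A+S$. By Lemma \ref{bvp}, $\D:L^2_1(Z)\to L^2(Z)$ is onto, and $v\mapsto\dot b=v(T)^++v(0)^-$ identifies $\ker\D$ with $T_b\B$. For $s=1$ the claim is that the loops $v(0)$, for $v\in\ker\D$, are dense in $\B$. This is unique continuation, Lemma \ref{unique} of the appendix.

For $s<1$, formula \eqref{segment} shows that $Dx_s$ is an invertible operator plus a compact one. So it suffices to prove that it is injective. Its kernel consists of the $v\in\ker\D$ with
$$v(0)^-=0,\qquad(1-s)v(T)^++sv(0)^+=0.$$
Let $\rho\ge0$ be the least number for which $\nu=\frac{s}{1-s}e^{-\rho T}\le1$. Then $\rho=0$ or $\nu=1$. With $B=A-\rho$, the function $w=e^{-\rho t}v$ satisfies
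$$w_t-Bw=-Sw,\qquad w(0)^-=0,\qquad w(T)^+=-\nu w(0)^+.$$
The boundary terms in \eqref{parts} add up to
$$(1-\nu^2)\ip{Bw(0)^+}{w(0)^+}-\ip{Bw(T)^-}{w(T)^-}\ge0,$$
so $\|w_t\|_Z\le C\|w\|_Z$. For each of $w^+$ and $w^-$, a convex combination of the two end values vanishes. Hence $|w(t)^\pm|_2\le\int_0^T|w_t^\pm|_2\,dt$ for every $t$. It follows that $\|w\|_Z\le T\|w_t\|_Z\le CT\|w\|_Z$, and $w=0$.
\end{proof}

\subsection{Verifying the Axioms}

Define
$$W=\{(s,p,b)\in[0,1]\times P\times\B:\ x_s(b)=\sigma(p)\},\qquad\Phi(s,p,b)=y_s(b).$$
Write $W_s$ for the slice over $s$. The restriction of $\Phi$ to $W_0$ is $\sigma$, and its restriction to $W_1$ is $\F_T(\sigma)$.

\begin{lemma}\label{chain}
Each slice $W_s$ is cut out transversely, so that $W$ is a smooth Hilbert manifold with boundary $W_0\sqcup W_1$. The map $\Phi$ is a chain of index $k+1$ with $\Act\circ\Phi\ge\inf\Act\circ\sigma$, and each $\Phi|_{W_s}$ is a cycle of index $k$.
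\end{lemma}

\begin{proof}
\emph{Transversality and Axiom 4.} Fix $s$, and consider
$$\Lambda(\dot p,\dot b)=Dx_s\,\dot b-D\sigma\,\dot p,\qquad\Lambda'(\dot p,\dot b)=\Pi^+Dy_s\,\dot b=\dot b^+.$$
Modulo compact operators, the pair $(\Lambda,\Lambda')$ is
$$(\dot p,\dot b)\mapsto\big(\dot b^-+(1-s)\dot b^+-\Pi^+D\sigma\,\dot p,\ \ \dot b^+\big).$$
This operator is triangular, and Fredholm of index $k$. So the image of $\Lambda$ has finite codimension and is closed. By Lemma \ref{dense}, $\Lambda$ is onto, which proves the first assertion.

Since $\Lambda$ is onto, the restriction of $\Lambda'$ to $\ker\Lambda=TW_s$ is Fredholm of index $k$. On $\ker\Lambda$ we have $\dot b^-=\Pi^-D\sigma\,\dot p$. Hence $\Pi^-D\Phi=(1-s)\Pi^-D\sigma+s\Pi^-D\kappa$ on $TW_s$, and this is compact. This is Axiom 4 for $W_s$. As $TW_s$ has codimension one in $TW$, Axiom 4 holds for $W$ with index $k+1$.

\smallskip
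It remains to prove Axioms 1--3 for $W$, since the closed subsets $W_s$ inherit them. Take a sequence $(s_m,p_m,b_m)$ in $W$, and put
$$\xi_m=x_{s_m}(b_m)=\sigma(p_m),\qquad\eta_m=y_{s_m}(b_m).$$
By Lemma \ref{monotone}, $\Act(\eta_m)\ge\Act(\xi_m)\ge\inf\Act\circ\sigma$. This is the required lower bound.

\smallskip
\emph{Axiom 3.} Suppose that $\Act(\eta_m)$ is bounded. Then so is $\Act(\xi_m)$, and $\xi_m$ is bounded in $\B$ by Axiom 3 for $\sigma$. By Lemma \ref{monotone}, $\eta_m$ is bounded in $L^2$, and hence so is $b_m=\xi_m^-+\eta_m^+$. By \eqref{smoothing},
$$\eta_m^-=(1-s_m)\xi_m^-+s_m\kappa(b_m)^-$$
is bounded in $\B$. Then \eqref{action} bounds $\eta_m^+$. So $\eta_m$ and $b_m$ are bounded in $\B$.

\smallskip
\emph{Axioms 1 and 2.} Suppose that $\eta_m\rightharpoonup\eta$. Then $\Act(\eta_m)$ is bounded, so $b_m$ is bounded by the last step. Pass to a subsequence realizing $\liminf\Act(\eta_m)$, along which
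$$s_m\to s,\qquad b_m\rightharpoonup b,\qquad\|b_m^\pm-b^\pm\|^2\to\delta^\pm.$$
As $\kappa(b_m)\to\kappa(b)$ strongly, we have $\xi_m\rightharpoonup\xi=x_s(b)$ and $\eta=y_s(b)$. By \eqref{jump} and \eqref{segment},
\begin{align*}
2\big(\Act(\xi_m)-\Act(\xi)\big)&\to(1-s)^2\delta^+-\delta^-,\\
2\big(\Act(\eta_m)-\Act(\eta)\big)&\to\delta^+-(1-s)^2\delta^-.
\end{align*}
The first limit is nonnegative by Axiom 1 for $\sigma$, and the second is at least the first. This proves Axiom 1.

If the second limit is zero, then so is the first. By Axiom 2 for $\sigma$, a subsequence of $p_m$ converges. Along it $b_m^-=\sigma(p_m)^-$ converges strongly, so $\delta^-=0$, and therefore $\delta^+=0$. Thus $(s_m,p_m,b_m)$ converges along this subsequence, and the limit lies in the closed set $W$.
\end{proof}

\subsection{Concluding the Proof}
\label{conclude}

Lemmas \ref{bvp} and \ref{chain} prove Theorem \ref{identity} when $CT<1$. Suppose that it holds for some $T$, and let $CT'<1$. Apply the short case to the cycle $\F_T(\sigma)$. The domain of $\F_{T'}(\F_T(\sigma))$ is then cut out transversely in $P\times L^2_1(Z_T)\times L^2_1(Z_{T'})$. One of its equations is the linear condition $u(T)=u'(0)$, which defines the subspace $L^2_1(Z_{T+T'})$. On that subspace the other equations remain transverse, and they are exactly \eqref{floer} for the length $T+T'$. So
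$$\F_{T+T'}(\sigma)\cong\F_{T'}(\F_T(\sigma)),$$
and for any length we obtain a finite string of bordisms from Lemma \ref{chain}.

To join them, replace $s$ in each by a smooth function $[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Transversality holds slice by slice, so Lemma \ref{chain} is unaffected. The bordisms are now products near their ends and glue smoothly. The result is a chain, because each of its finitely many closed pieces is one. This proves Theorem \ref{identity}. \qed

\section{The Existence of a Critical Point}
\label{Crit}

Now let $H:\C^n\to\R$ be smooth, with $H(z)=\frac\lambda2|z|^2$ for large $|z|$, where $\lambda>1$. In \cite{Lip}, $\lambda=2(1+\epsilon)$. We allow $\lambda$ to be an integer and $H$ to take negative values. Put
$$\Gamma_\alpha=\{\gamma\in\B:\ \gamma^-=0,\ \|\gamma\|=\alpha\}.$$
If $H$ vanishes near the origin, then $|H(z)|\le c|z|^4$. The Sobolev embedding $\B\subset L^4$ then gives $\Act\ge\frac12\alpha^2-c'\alpha^4$ on $\Gamma_\alpha$. So the hypothesis below holds for all small $\alpha$ and suitable $\beta$.

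\begin{theorem}\label{orbit}
Let $\alpha,\beta>0$ be any numbers such that $\Act\ge\beta$ on $\Gamma_\alpha$. Then $\Act$ has a smooth critical point $x$ with $\Act(x)\ge\beta$.
\end{theorem}

\begin{proof}
Let $a=-\min H$. If $a\ge\beta$, take the constant loop at a minimum of $H$. So assume that $a<\beta$. Write $H=\frac\lambda2|z|^2+h$, where $h$ has compact support.

\smallskip
\emph{An approximate orbit.} For $N\ge1$, let $\Pi_N$ be the projection onto the space $V$ of loops with modes $|j|\le N$. The $L^2$ gradient of $\Act|_V$ is
$$g_N(x)=Ax-\Pi_N\nabla H(x).$$
It is globally Lipschitz, so $-g_N$ has a flow $\phi_t$ on $V$. Put
$$\tau(x)=N\max(\Act(x)-a,0),\qquad\psi(x)=\phi_{\tau(x)}(x).$$
Let $e=(e^{i\theta},0,\dots,0)$ and $V^-=\Pi^-V$. In $U=V^-\oplus\R e$ consider the half-space $\Sigma=V^-+[0,\infty)e$. Define $F:U\to U$ by
$$F(x)=\psi(x)^-+\|\psi(x)^+\|\,e\quad\text{on }\Sigma,\qquad F(x)=x\quad\text{off }\Sigma.$$
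We have $F(x)=x$ wherever $\Act(x)\le a$. This holds on $\partial\Sigma=V^-$. It also holds outside a compact subset of $U$, because $\Act(x)\le\max|h|-\frac{\lambda-1}2|x|_2^2$ on $U$. So $x\mapsto x-F(x)+\alpha e$ is continuous with bounded image, and by Brouwer's theorem it has a fixed point $x$.

Then $F(x)=\alpha e$, which forces $x\in\Sigma$ and $\psi(x)\in\Gamma_\alpha$. Since $\Act$ decreases along the flow, $\Act\ge\beta$ on the trajectory from $x$ to $\psi(x)$. In particular $\tau(x)>0$, and
$$\int_0^{\tau(x)}|g_N(\phi_tx)|_2^2\,dt=\Act(x)-\Act(\psi(x))\le\Act(x)-a=\frac{\tau(x)}N.$$
So some point $x_N$ of this trajectory satisfies
$$\Act(x_N)\ge\beta,\qquad|g_N(x_N)|_2^2\le1/N.$$

\smallskip
\emph{The limit.} The sequence $(A-\lambda)x_N=\Pi_N\nabla h(x_N)+g_N(x_N)$ is bounded in $L^2$. Write $x_N=x_N'+c_Ne^{i\lambda\theta}$ with $x_N'\perp\ker(A-\lambda)$, where $c_N=0$ unless $\lambda$ is an integer. Then $x_N'$ is bounded in $L^2_1(S^1)$, and hence uniformly bounded.

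If $|c_N|\to\infty$ along a subsequence, then $x_N$ eventually misses the support of $h$. In that case $(A-\lambda)x_N=g_N(x_N)$, and
$$\beta\le\Act(x_N)=\tfrac12\ip{g_N(x_N)}{x_N'}\to0,$$
which is impossible. So $x_N$ is bounded in $L^2_1(S^1)$. By Arzel\`a--Ascoli, a subsequence converges uniformly to a loop $x$. Along it, $Ax_N=\Pi_N\nabla H(x_N)+g_N(x_N)$ converges in $L^2$ to $\nabla H(x)$. Therefore $\dot x=J\nabla H(x)$, so $x$ is a smooth critical point, and $\Act(x)=\lim\Act(x_N)\ge\beta$.
\end{proof}

\noindent\textbf{Remark.} If $H\ge0$, constant loops have action at most zero, so this orbit is nonconstant.

\section{Appendix: Unique Continuation}

The following is a standard Carleman estimate argument; compare \cite{AN}.

\begin{lemma}\label{unique}
Let $S$ be a measurable field of real symmetric matrices on $Z$ with $|S|\le C$. Suppose that $\D=\partial_t-A+S:L^2_1(Z)\to L^2(Z)$ is onto. Then $\{v(0):v\in\ker\D\}$ is dense in $\B$.
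\end{lemma}

\begin{proof}
Let $\ell\in\B^*$ annihilate this subspace. Since $\D$ is onto, there is $w\in L^2(Z)$ with $\ell(v(0))=\ip{w}{\D v}_Z$ for all $v\in L^2_1(Z)$. It suffices to show that $w=0$.

Extend $w$ and $S$ by zero to $t>T$. Then $w_t+Aw=Sw$ in the sense of distributions on $(0,\infty)\times S^1$. As $\partial_t+A$ is elliptic, $w$ is locally in $L^2_1$ there. Given $\delta>0$, choose a smooth function $\chi(t)$ equal to $0$ near $0$ and to $1$ for $t\ge\delta$. For $\mu>C^2$, the compactly supported function $z=e^{\mu t^2/2}\chi w$ satisfies
$$z_t+(A-\mu t)z=Sz+e^{\mu t^2/2}\chi'w.$$
Integration by parts gives
$$\|z_t+(A-\mu t)z\|_Z^2=\|z_t\|_Z^2+\|(A-\mu t)z\|_Z^2+\mu\|z\|_Z^2.$$
Hence $(\sqrt\mu-C)\|z\|_Z\le e^{\mu\delta^2/2}\|\chi'w\|_Z$, and so
$$(\sqrt\mu-C)\|w\|_{L^2(t\ge\delta)}\le\|\chi'w\|_Z.$$
Letting $\mu\to\infty$ and then $\delta\to0$ gives $w=0$.
\end{proof}

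\end{document}
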